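# The Optimal Polynomial-Time Guarantee for Finding Bipartite Components in Hypergraphs

Claude

*Autonomous unpublished manuscript*

## Abstract

Macgregor and Sun introduced a non-linear signless Laplacian for hypergraphs, and gave a polynomial-time algorithm that finds an eigen-pair whose eigenvalue is at most the least eigenvalue of the clique reduction. When every edge has at least $r$ vertices, this bound is never below $(r-2)/(r-1)$. We determine the best possible guarantee: it is a constant $\tau_r=(2\pi+o(1))2^{-r}/r$ for the eigenvalue, and $2^{2-r}/r$ for the bipartiteness ratio. We reach these values in linear time and without linear programming. For every $r\ge4$, we prove that improving either value is NP-hard even on almost 2-colourable hypergraphs. On 2-colourable hypergraphs the threshold for the bipartiteness ratio is unchanged, and the one for the eigenvalue is unchanged up to an additive $r^{-\Omega(r)}$.

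## 1 Introduction

Two disjoint vertex sets $L,R$ form an almost bipartite component if most edges that touch one of them also touch the other. Trevisan [Tre12] showed that in a graph such components can be read off an eigenvector of the signless Laplacian. Macgregor and Sun [MS21] extended this approach to hypergraphs through a non-linear operator $J_H$.

Their main result [MS21, Theorem 4.1] has two parts. First, a heat diffusion, which solves linear programs at each step, finds an eigen-pair $(\lambda,f)$ of $J_H$ to accuracy $\epsilon$ in polynomial time. Its eigenvalue is at most the least eigenvalue of the clique reduction. Secondly, a sweep over $f$ gives sets with bipartiteness ratio $\beta_H(L,R)\le\sqrt{2\lambda}$. We ask how small $\lambda$ and $\beta_H(L,R)$ can be made in polynomial time.

### 1.1 Our contribution

For a tuple $x$ of reals, write $\Delta(x)=\max_i x_i+\min_i x_i$. The answer is given by the constants

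$$
\tau_r=\inf_\mu\frac{\mathbb E\,\Delta(X_1,\dots,X_r)^2}{r\,\mathbb E X_1^2},
\qquad b_r=\frac{2^{2-r}}{r}.
$$

Here the $X_i$ are independent with law $\mu$, and $\mu$ ranges over the finitely supported distributions on $\mathbb R$ other than the point mass at $0$. We show that $\tau_r=(2\pi+o(1))2^{-r}/r$.

Our first result, Theorem 4.1, strengthens the theorem of [MS21]. For hypergraphs of size $m$ whose edges have rank at least $r\ge3$, the guarantees compare as follows.

| | [MS21] | This work |
|---|---|---|
| Bound on $\lambda$ | clique eigenvalue, always $\ge\frac{r-2}{r-1}$ | any constant above $\tau_r$ |
| Resulting bound on $\beta_H$ | $\ge1$, which is trivial | $b_r$ |
| Running time | polynomial, with linear programs | $O(m\epsilon^{-5})$ |

The starting point of the algorithm is a classical random assignment. The new step turns any vector into an approximate eigenvector in linear time, with eigenvalue at most the Rayleigh quotient of that vector.

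Our second result, Theorem 4.2, takes most of the work. It shows that for every $r\ge4$ both constants are optimal unless $\mathsf P=\mathsf{NP}$, even when the input is almost 2-colourable. The difficulty is that $L\cup R$ may be a vanishing fraction of the hypergraph, and $f$ may be any real vector. The additive error of a standard PCP analysis is then useless, so we construct PCPs whose error is proportional to the variance of the proof.

### 1.2 Related work

We know of no earlier improvement to the guarantee of [MS21]. Soma, Ye and Yoshida [SYY25] give an $O(\log n)$-approximation for the bipartiteness ratio of graphs. Ameranis et al. [ACDOT23] give fast diffusions for convex hypergraph potentials, but the potential of $J_H$ is not convex. Our inner loop is online gradient descent [Zin03], used to reach a stationary point in the manner of Cutkosky, Mehta and Orabona [CMO23].

Håstad [Hås01] and Guruswami [Gur04] proved that beating the random assignment for satisfiable $r$-set splitting is NP-hard when $r\ge4$; see also [Sak14]. This gives the threshold $b_r$ when $L\cup R$ must be the whole vertex set. It does not cover small components or eigenvalues.

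Austrin and Håstad [AH13] showed, under the Unique Games Conjecture, that odd parity of four variables is "useless" without negations, and remarked that NP-hardness seems to need new techniques. A proof of the conjecture has since been announced [Ope26], but that route also gives only additive error. Our reductions use only the PCP theorem and the linearity test.

We borrow several ideas:

- the long-code tests and the use of a random scale from [Hås01];
- smooth label cover from [Kho02];
- the operator view of parallel repetition from Dinur and Steurer [DS14];
- homogeneous equations and quasi-random PCPs from [HK04, Kho06];
- overlapping Hadamard tables, as in the covering property of [KS13, KMS17].

### 1.3 Organisation

Section 2 fixes notation, and Section 3 analyses two baseline algorithms. Section 4 presents our algorithm and states both theorems, which are proved in Sections 5 and 6.

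## 2 Preliminaries

**Hypergraphs.** Let $H=(V,E,w)$ have positive weights, no isolated vertices, and edges of rank at least $2$. Its size is $m=\sum_e|e|$. Let $d(v)=\sum_{e\ni v}w(e)$, let $D$ be the diagonal matrix of degrees, and let $\langle f,g\rangle=f^\top Dg$, with norm $\|\cdot\|$. Define

$$
\Delta_f(e)=\max_{u\in e}f(u)+\min_{v\in e}f(v),\qquad
Q(f)=\sum_e w(e)\Delta_f(e)^2,\qquad
\mathcal R(f)=\frac{Q(f)}{\|f\|^2}.
$$

The least eigenvalue of $J_H$ is $\gamma_H=\min_{f\neq0}\mathcal R(f)$ [MS21, Lemma 5.6]. For disjoint sets $L,R$, not both empty, put $f=\mathbf 1_L-\mathbf 1_R$ and

$$
\beta_H(L,R)=\frac{\sum_e w(e)|\Delta_f(e)|}{\|f\|^2}.
$$

Let $\beta_H^*$ be the minimum over all such pairs. A partition *splits* an edge that meets both of its sides.

Every tuple $x$ of length at least $2$ satisfies

$$
|\Delta(x)|\le\sum_i|x_i|,\qquad \Delta(x)^2\le2\sum_i x_i^2. \tag{2.1}
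$$

Hence $\beta_H\le1$ and $\mathcal R\le2$. For any vertices $u_e\in e$ and reals $c_e$ we also have

$$
\Big\|D^{-1}\sum_e w(e)c_e\mathbf 1_{u_e}\Big\|^2\le\sum_e w(e)c_e^2,
\qquad
\sum_e w(e)\big(\Delta_f(e)-\Delta_g(e)\big)^2\le4\|f-g\|^2. \tag{2.2}
$$

The first inequality is Cauchy–Schwarz at each vertex. The second follows from $|\Delta_f(e)-\Delta_g(e)|\le2\max_{v\in e}|f(v)-g(v)|$.

**Eigen-pairs.** Let $S_f(e)$ and $I_f(e)$ be the vertices of $e$ at which $f$ is largest and smallest. A *splitting* for $f$ is a graph $G$, with loops allowed, obtained by distributing each weight $w(e)$ over $S_f(e)\times I_f(e)$. A pair $(u,v)$ of weight $\omega\ge 0$ contributes $\omega(f(u)+f(v))(\mathbf 1_u+\mathbf 1_v)$ to $J_Gf$.

We call $(\lambda,f)$ an *$\epsilon$-eigen-pair* if $f\ne0$ and some splitting $G$ for $f$ satisfies

$$
\|D^{-1}J_Gf-\lambda f\|\le\epsilon\|f\|.
$$

Since $\langle f,D^{-1}J_Gf\rangle=Q(f)$, this implies $|\mathcal R(f)-\lambda|\le\epsilon$. It also concentrates $f$ on the eigenspaces of $D^{-1}J_G$ near $\lambda$, which is the notion of convergence in [MS21, Theorem 5.1].

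**Remark 2.1.** The same inequality then holds for the particular operator $J_H$ defined in [MS21]. Let $\rho=-D^{-1}J_Hf$. By their Rule (2), $\rho$ is constant on $I_f(e)$ if $\Delta_f(e)>0$, and on $S_f(e)$ if $\Delta_f(e)<0$. Their Lemma 5.3 states that

$$\|\rho\|^2=-\sum_e w(e)\Delta_f(e)\Big(\max_{S_f(e)}\rho+\min_{I_f(e)}\rho\Big).$$

Together these give $\langle\rho,D^{-1}J_Gf\rangle\le-\|\rho\|^2$, and so $\|D^{-1}J_Hf\|\le\|D^{-1}J_Gf\|$. Both vectors have inner product $Q(f)$ with $f$, so the residual of $J_H$ is at most that of $J_G$.

Running times count operations on reals, including square roots, $\exp$, $\log$ and rounding.

## 3 Baseline Algorithms

**The clique reduction.** Here each edge $e$ is replaced by a clique with weights $w(e)/(|e|-1)$. We have

$$
\sum_{\{u,v\}\subseteq e}(f(u)+f(v))^2=(|e|-2)\sum_{v\in e}f(v)^2+\Big(\sum_{v\in e}f(v)\Big)^2.
$$

If all ranks are at least $r$, the least normalised eigenvalue of this graph is therefore at least $(r-2)/(r-1)$. For $r\ge3$, substituting it into $\sqrt{2\lambda}$ gives a bound of at least $1$.

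**Independent values.** The next lemma is the standard method of conditional expectations [ES73].

**Lemma 3.1.** *Fix $r\ge2$ and $\tau>\tau_r$. If all ranks are at least $r$, then in time $O(m)$ one can find $f\neq0$ with $\mathcal R(f)<\tau$, and a partition $(L,R)$ of $V$ with $\beta_H(L,R)\le b_r$.*

*Proof.* Fix a distribution $\mu$ whose ratio in the definition of $\tau_r$ is below $\tau$. Consider a $(k+1)$-tuple with $\Delta\ge0$. Deleting any entry other than one fixed maximum cannot decrease $\Delta$, and the case $\Delta<0$ is symmetric. Hence $\mathbb E\Delta(X_1,\dots,X_k)^2/k$ is non-increasing in $k$.

Drawing the values $f(v)$ independently from $\mu$ therefore gives $\mathbb E[Q(f)-\tau\|f\|^2]<0$. Fix the values one at a time without increasing this expectation. The term of an edge depends only on its current maximum, its current minimum and its number of unassigned vertices, so the total time is $O(m)$.

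For the partition, use uniform signs. An edge of rank $k$ has $\mathbb E|\Delta|=2^{2-k}\le kb_r$, and we fix the signs in the same way. ∎

Uniform signs give $\tau_r\le8\cdot2^{-r}/r$, so for $r\ge3$ this baseline already beats the clique reduction. Uniform signs are not optimal, however.

**Lemma 3.2.** *As $r\to\infty$, $\tau_r=(2\pi+o(1))2^{-r}/r$.*

*Proof.* Suppose first that $\mu$ is supported on $[-1,1]$, with distribution function $F$. Put $A=1+\min X_i$ and $B=1-\max X_i$, so that $\Delta=A-B$. Then

$$
\mathbb E[A^2+B^2]=2\int_{-1}^1\big[(1+s)(1-F(s))^r+(1-s)F(s)^r\big]\,ds .
$$

With $p=1/(r-1)$, the integrand is minimised by

$$F_r(s)=\frac{(1+s)^p}{(1+s)^p+(1-s)^p}.$$

The minimum is $2^{1-r}$ times the power mean of $1+s$ and $1-s$ with exponent $-p$, and this mean increases to $\sqrt{1-s^2}$. Thus

$$
\min_F\mathbb E[A^2+B^2]=(\pi+o(1))2^{1-r}. \tag{3.1}
$$

The function $F_r$ is a distribution function and tends to $1/2$ on $(-1,1)$, so its second moment tends to $1$. As $\Delta^2\le A^2+B^2$, approximating $F_r$ by finitely supported laws proves the upper bound.

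For the lower bound, fix $\delta\in(0,1/4)$ and let $r$ be large. Let $X\sim\mu$ with $\mathbb EX^2=1$. We may assume $\mathbb E\Delta^2\le2^{3-r}$. Let $T\ge0$ be least such that $\Pr[X>T]$ and $\Pr[X<-T]$ are both at most $1/2-\delta$.

If $X_r>T$ and all other entries are at least $-T$, then $\Delta\ge X_r-T$. Together with the mirror-image event, this gives

$$\mathbb E\Delta^2\ge(1/2+\delta)^{r-1}\,\mathbb E(|X|-T)_+^2 .$$

Hence $\mathbb E(|X|-T)_+^2=o(1)$, and so $T\ge1-\delta$. By minimality of $T$ and symmetry, we may assume $\Pr[X\ge T]\ge1/2-\delta$.

Put $T'=T-\delta$. If $X_r\ge T$ and all other entries exceed $-T'$, then $\Delta\ge\delta$. So $\delta^2(1/2-\delta)\Pr[X>-T']^{r-1}\le2^{3-r}$, which gives $\Pr[X>-T']\le1/2+\delta$. Therefore $\Pr[|X|<T']\le2\delta$.

Clip all values to $[-T',T']$, which does not increase $|\Delta|$, and divide them by $T'$. For the new values, $AB\le1$, and $AB=0$ outside an event of probability $(2\delta)^r=o(2^{-r})$. By (3.1), the original values satisfy $\mathbb E\Delta^2\ge(1-2\delta)^2(\pi-o(1))2^{1-r}$. Now let $\delta\to0$. ∎

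## 4 Diffusion process and the algorithm

### 4.1 A diffusion without linear programs

When $\Delta_f(e)>0$, the edge $e$ contributes a convex term, its maximum, and a concave term, its minimum. We freeze a vertex attaining the minimum, and average over the vertices that attain the maximum during a short diffusion. These vertices may be only nearly tied in $f$. The maximum is at least $\Delta_f(e)/2$, however, so rounding to a geometric grid makes most of the ties exact.

Formally, given a unit vector $f$, put $\lambda=\mathcal R(f)$ and $c_e=\Delta_f(e)$. Let $s_e=1$ if $c_e\ge0$, and $s_e=-1$ otherwise. Let $v_e$ minimise $s_ef$ on $e$. For any vector $x$, let $u_e(x)$ maximise $s_ex$ on $e$, and define

$$
g(x)=D^{-1}\sum_e w(e)c_e\big(\mathbf 1_{u_e(x)}+\mathbf 1_{v_e}\big)-\lambda f .
$$

For a parameter $\eta>0$ and $\theta\in[0,1)$, let $\psi_\theta$ be the odd function that rounds each $y>0$ down to the grid $\{\exp(\eta(j+\theta)):j\in\mathbb Z\}$. It is non-decreasing, and $|\psi_\theta(y)-y|\le\eta|y|$.

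**Algorithm 1.** The input is $H$, a vector $f_0\ne0$ and $\epsilon\in(0,1]$.

1. Set $\eta=\epsilon/20$, $N=\lceil25/\eta^2\rceil$, $h=\eta^2/(5\sqrt N)$ and $f=f_0/\|f_0\|$.
2. Define $\lambda$ and $g$ from $f$. Set $x_1=f$. For $i\le N$, let $x_{i+1}$ be the projection of $x_i-hg(x_i)$ onto the ball of radius $\eta^2$ around $f$.
3. If $\mathcal R(x_i)\le\lambda-\eta^3$ for some $i\le N$, set $f=x_i/\|x_i\|$ and return to Step 2.
4. Call $(e,i)$ *broken* if $\psi_\theta(f(u_e(x_i)))\ne\psi_\theta(f(u_e(f)))$. Draw $\theta$ uniformly until
$$B_\theta:=\frac1N\sum_{(e,i)\text{ broken}}w(e)c_e^2\le16\eta^2.$$
5. Return $(\lambda,\psi_\theta\circ f)$.

**Theorem 4.1 (Main result).** *Fix $r\ge2$ and $\tau>\tau_r$. Let $H$ be a hypergraph of size $m$ whose edges have rank at least $r$.*

1. *Given $f_0\ne0$ and $\epsilon\in(0,1]$, one can find an $\epsilon$-eigen-pair $(\lambda,f)$ with $\lambda\le\min\{\tau,\mathcal R(f_0)\}$ in expected time $O(m\epsilon^{-5})$.*
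2. *One can find sets with $\beta_H(L,R)\le b_r$ in time $O(m)$.*
3. *Neither constant can be lowered: the complete $r$-uniform hypergraph on $n$ vertices has $\gamma_H\ge\tau_r-O_r(1/n)$ and $\beta_H^*\ge b_r-O_r(1/n)$.*

Taking $f_0$ to be the least eigenvector of the clique reduction retains the eigenvalue bound of [MS21], by their Lemma 5.2. Their sweep can still be run on $f$, and the better of the two pairs returned.

### 4.2 Doing better is NP-hard

The complete hypergraph has no good component to find. The next theorem shows that the same barrier remains when an excellent one exists. It strengthens [MS21, Theorem 4.2], which rules out multiplicative approximations. Put

$$\kappa_r=2^{r+1}(r/2)^{-\lfloor r/2\rfloor}=r^{-r/2+o(r)}.$$

**Theorem 4.2.** *Fix $r\ge4$ and $\epsilon>0$. For weighted $r$-uniform hypergraphs, each of the following pairs of cases is NP-hard to distinguish.*

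1. *Some partition splits all but an $\epsilon$ fraction of the edge weight; or both $\gamma_H\ge\tau_r-\epsilon$ and $\beta_H^*\ge b_r-\epsilon$.*
2. *$H$ is 2-colourable; or $\beta_H^*\ge b_r-\epsilon$.*
3. *$H$ is 2-colourable; or $\gamma_H\ge\tau_r-\kappa_r-\epsilon$.*

The third statement is informative only for large $r$, where $\kappa_r=o(\tau_r)$.

The condition $r\ge4$ is necessary. A split triple has exactly two of its three pairs cut. So for $r\le3$ and small $\epsilon$, the Goemans–Williamson algorithm [GW95], run on the clique reduction, splits $87\%$ of the weight of an almost 2-colourable hypergraph. This gives $\beta_H\le0.26/r<b_r$.

## 5 Analysis of Algorithm 1

### 5.1 Convergence of the diffusion process

Write $g_i=g(x_i)$, $\bar g=\frac1N\sum_ig_i$ and $u_{e,i}=u_e(x_i)$. Let $M_e=\max_{u\in e}s_ef(u)$, so that $|c_e|=M_e+s_ef(v_e)\le2M_e$. The distance from exact ties is measured by

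$$
\Gamma=\frac1N\sum_{i,e}w(e)|c_e|\big(M_e-s_ef(u_{e,i})\big)=-\langle\bar g,f\rangle\ge0 .
$$

**Lemma 5.1.** *Step 2 is executed at most $1+2\eta^{-3}$ times. After its last execution, $\|\bar g\|\le2\eta$ and $\Gamma\le2\eta^3$.*

*Proof.* The first claim holds because $0\le\mathcal R\le2$.

For every $x$ we have $c_e\Delta_x(e)\le c_e\big(x(u_e(x))+x(v_e)\big)$. Expand $\Delta_x(e)^2$ around $c_e$, and use (2.2) and $2\langle f,x\rangle-1\le\|x\|^2$. This gives

$$
Q(x)-\lambda\|x\|^2\le2\langle g(x),x\rangle+4\|x-f\|^2 .
$$

If $\langle g_i,x_i\rangle\le-\eta^3$, the right side at $x_i$ is at most $-1.8\eta^3$, while $\|x_i\|^2\le1.01$. Step 3 would then restart. So in the last execution, $\langle g_i,x_i\rangle>-\eta^3$ for every $i$.

By (2.2), $\|g_i\|\le2\sqrt2+2<5$. Every $y$ in the ball therefore satisfies

$$\|x_{i+1}-y\|^2\le\|x_i-y\|^2-2h\langle g_i,x_i-y\rangle+25h^2 .$$

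Summing over $i$, we obtain

$$
\frac1N\sum_i\langle g_i,x_i-y\rangle\le\frac{\eta^4}{2hN}+\frac{25h}2\le\eta^3 .
$$

Hence $\langle\bar g,y\rangle\ge-2\eta^3$ throughout the ball. Minimising over $y$ gives $\Gamma+\eta^2\|\bar g\|\le2\eta^3$. ∎

### 5.2 Making the ties exact

**Lemma 5.2.** *Each draw in Step 4 succeeds with probability at least $1/2$, and the output is an $\epsilon$-eigen-pair.*

*Proof.* For $M>0$ we have $\psi_\theta(M)=M\exp(-\eta U)\le M(1-\eta U/2)$, where $U$ is uniform on $[0,1)$. If $y\le M$, then $\psi_\theta(y)\neq\psi_\theta(M)$ requires $\psi_\theta(M)>y$. This has probability at most $2(M-y)/(\eta M)$.

Apply this with $M=M_e$ and $y=s_ef(u_{e,i})$ for each edge with $c_e\ne0$. Since $c_e^2\le2M_e|c_e|$, we get $\mathbb EB_\theta\le4\Gamma/\eta\le8\eta^2$. Markov's inequality gives the first claim.

Let $\tilde f=\psi_\theta\circ f$. Put $\tilde u_{e,i}=u_e(f)$ if $(e,i)$ is broken, and $\tilde u_{e,i}=u_{e,i}$ otherwise. As $\psi_\theta$ is odd and monotone, $\tilde u_{e,i}$ maximises $s_e\tilde f$ on $e$, and $v_e$ minimises it. Giving each pair $\{\tilde u_{e,i},v_e\}$ weight $w(e)/N$ therefore defines a splitting $G$ for $\tilde f$.

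We pass from $D^{-1}J_G\tilde f-\lambda\tilde f$ to $\bar g$ in three steps, using (2.2) and $\|\tilde f-f\|\le\eta$.

- Replacing $\Delta_{\tilde f}(e)$ by $c_e$ moves the vector by at most $4\eta$.
- Replacing $\tilde u_{e,i}$ by $u_{e,i}$ moves it by at most $2\sqrt{B_\theta}\le8\eta$.
- Replacing $\lambda\tilde f$ by $\lambda f$ moves it by at most $2\eta$.

The residual is thus at most $16\eta\le\epsilon(1-\eta)\le\epsilon\|\tilde f\|$. ∎

*Proof of Theorem 4.1.* Run Algorithm 1 from the better of $f_0$ and the vector of Lemma 3.1. The value $\lambda$ never increases, and the expected time is $O(mN\eta^{-3})=O(m\epsilon^{-5})$. The second statement is in Lemma 3.1. The third is the case $|W|=1$ of Lemmas 6.1 and 6.2 below. ∎

## 6 Proof of Theorem 4.2

We use two known results.

- **The PCP theorem** [AS98, ALMSS98]. For some $c_0\in(0,1)$, it is NP-hard to decide whether a 3-CNF formula, with three distinct variables in each clause, is satisfiable (Yes), or every assignment violates at least a $c_0$ fraction of its clauses (No).
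- **The linearity test** [BLR93, BCHKS96]. If $h:\mathbb F_2^n\to\mathbb F_2$ violates $h(x)+h(x')=h(x+x')$ with probability $\rho$, then $h$ differs from some linear function on at most a $\rho$ fraction of points.

All parameters below are rational constants. Every distribution we construct has polynomial support and is computable in polynomial time.

### 6.1 From tests to hypergraphs

A *test* on a finite set $W$ is a distribution on $W^r$ whose marginals all equal some $\nu$. We discard points of measure zero. Two tests $\mathcal P,\mathcal P'$ with the same marginal are *$\epsilon$-close* if all $f_1,\dots,f_r:W\to[0,1]$ satisfy

$$
\Big|\mathbb E_{\mathcal P}\prod_if_i(p_i)-\mathbb E_{\mathcal P'}\prod_if_i(p_i)\Big|\le\epsilon\max_i\operatorname{Var}_\nu f_i .
$$

For $n\ge r$, the hypergraph $H(\mathcal P,n)$ has vertex set $W\times[n]$. Its edges are the sets $\{(p_i,j_i):i\le r\}$, where $p\sim\mathcal P$ and $j_1,\dots,j_r$ are random distinct indices. Each edge is weighted by its probability. A 2-colouring of $W$ lifts to a partition that splits an edge exactly when $p$ is not monochromatic.

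**Lemma 6.1.** *Let $\mathcal P$ be $\epsilon$-close to $\mathcal P'$ with $0\le\epsilon\le1$, and let $f\ne0$ be a vector on $H=H(\mathcal P,n)$. Let $X'=(f(p_i,j_i))_{i\le r}$, where $p\sim\mathcal P'$ and the $j_i$ are independent and uniform. Put $M=\mathbb E(X_1')^2$. Then*

$$
\mathcal R(f)\ge\frac{\mathbb E\Delta(X')^2}{rM}-O_r\big(\sqrt\epsilon+1/n\big).
$$

*If $f=\mathbf 1_L-\mathbf 1_R$, the same bound holds with $\beta_H(L,R)$ on the left and $|\Delta|$ in place of $\Delta^2$.*

*Proof.* We may assume $\epsilon>0$. Define $X$ like $X'$, using $\mathcal P$. The vertex $(p,j)$ has degree $r\nu(p)/n$, so $\|f\|^2=rM$. Two indices coincide with probability at most $r^2/(2n)$, and conditioning on this does not change the law of any single $X_i$. By (2.1), $Q(f)\ge\mathbb E\Delta(X)^2-r^3M/n$, and likewise for $|\Delta|$. It remains to compare $X$ with $X'$.

Let $\Delta_t$ be $\Delta$ evaluated after mapping each entry $y$ to $\operatorname{sgn}(y)\mathbf 1[|y|>t]$. This map is monotone, so

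$$\Delta=\int_0^\infty\Delta_t\,dt,\qquad \Delta^2=2\iint_{0<s<t}\Delta_s\Delta_t\,ds\,dt .$$

Let $q(t)=\Pr[|X_1|>t]$, so that $2\int_0^\infty tq(t)\,dt=M$.

The thresholds $\pm s,\pm t$ cut the line into five classes. The function $\Delta_s\Delta_t$ is a combination of $5^r$ products of class indicators, with coefficients of size at most $4$. Averaged over its index, each indicator becomes a function $W\to[0,1]$ of variance at most $q(s)$. So the expectations of $\Delta_s\Delta_t$ for $X$ and $X'$ differ by at most $4\cdot5^r\epsilon q(s)$. They also differ by at most $8rq(t)$, because $\Delta_t=0$ unless some entry exceeds $t$ in absolute value.

Use the first bound when $s\ge\sqrt\epsilon\,t$, and the second otherwise. Integration gives a total error of at most $(4\cdot5^r+8r)\sqrt\epsilon\,M$. For $f=\mathbf 1_L-\mathbf 1_R$, expanding $|\Delta|$ over the three values gives error at most $2\cdot3^r\epsilon M$. ∎

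For $r\ge4$, call a tuple *paired* if its entries have the same law, the blocks $(X_1,X_2),(X_3,X_4),X_5,\dots,X_r$ are independent, and the two pairs have a common law which is a mixture of i.i.d. pairs.

**Lemma 6.2.** *A finitely supported mixture of i.i.d. tuples satisfies $\mathbb E\Delta(X)^2\ge r\tau_r\mathbb EX_1^2$. A $\{0,\pm1\}$-valued mixture of i.i.d. or paired tuples satisfies $\mathbb E|\Delta(X)|\ge rb_r\mathbb E|X_1|$.*

*Proof.* Both inequalities pass to mixtures, and the first is the definition of $\tau_r$. For the second, let $p,q,z$ be the probabilities of $1,-1,0$.

Suppose first that $X_r$ is independent of the other entries. By Jensen's inequality, these entries all lie in a set of probability $x$ with probability at least $x^{r-1}$. Keeping only the cases $X_r=\pm1$ and using convexity twice,

$$
\begin{aligned}
\mathbb E|\Delta|&\ge p\big[(p+z)^{r-1}+p^{r-1}\big]+q\big[(q+z)^{r-1}+q^{r-1}\big]\\
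&\ge2p(p+z/2)^{r-1}+2q(q+z/2)^{r-1}\ \ge\ 2^{2-r}(p+q).
\end{aligned}
$$

The remaining case is a paired tuple with $r=4$. Now let $(p,q,z)$ be the random probabilities in the mixture, and let $z_k=\mathbb Ez^k$. With $L^2$ norms,

$$
\mathbb E|\Delta|=\|p+z\|_2^4+\|q+z\|_2^4+\|p\|_2^4+\|q\|_2^4-2\|z\|_2^4 .
$$

By convexity, this does not increase when $p$ and $q$ are both replaced by $(1-z)/2$. Since $z_2\le z_1\le1$,

$$
\mathbb E|\Delta|\ge\tfrac14\big[(1+z_2)^2+4z_1^2\big]-2z_2^2\ge\tfrac14(1-z_2^2)\ge\tfrac14(1-z_1).\qquad∎
$$

### 6.2 Projection games that are sound on small sets

A *game* is a distribution on triples $(v,u,\pi)$. Here $v$ and $u$ are questions from disjoint sets, with label sets $\Sigma_v$ and $\Sigma_u$, and $\pi$ maps $\Sigma_v$ to $\Sigma_u$. Following [DS14], for $g(v,\ell)\ge0$ define

$$
\mathsf Gg(u,a)=\mathbb E\Big[\sum_{\ell:\pi(\ell)=a}g(v,\ell)\ \Big|\ u\Big],\qquad
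\|\mathsf Gg\|^2=\mathbb E_u\sum_a\mathsf Gg(u,a)^2 .
$$

Given weights $\omega(\ell)>0$, put $\mathsf Tg(v)=\sum_\ell\omega(\ell)g(v,\ell)$ and $\|\mathsf Tg\|^2=\mathbb E_v\mathsf Tg(v)^2$. The game consisting of $k$ independent copies has operator $\mathsf G^{\otimes k}$.

Call $g$ *simple* if each $g(v,\cdot)$ is supported on one label $\ell_v$, and write $g(v)$ for its value there. For simple $g$, the conditional variance formula gives

$$
\mathbb Eg(v)^2-\|\mathsf Gg\|^2=\mathbb E\sum_a\big(g(v)\mathbf 1[\pi(\ell_v)=a]-\mathsf Gg(u,a)\big)^2. \tag{6.1}
$$

**Lemma 6.3** (after [DS14]). *If $\|\mathsf Gg\|\le\|\mathsf Tg\|$ for all simple $g$, then $\|\mathsf G^{\otimes k}g\|\le\|\mathsf T^{\otimes k}g\|$ for all $k$ and all $g\ge0$.*

*Proof.* Every $g\ge0$ is an average of simple functions $g'$ with $\mathsf Tg'=\mathsf Tg$, so convexity gives the case $k=1$. For an entrywise non-negative operator $\mathsf M$, apply this case to each slice of $(\mathsf I\otimes\mathsf M)g$. This gives $\|(\mathsf G\otimes\mathsf M)g\|\le\|(\mathsf T\otimes\mathsf M)g\|$. Now replace the factors one at a time. ∎

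**Lemma 6.4.** *For all $\zeta,\delta\in(0,1)$, the formula can be reduced to a game with label sets of constant size and the following properties.*

- *For every $v$ and all $\ell\ne\ell'$, $\Pr[\pi(\ell)=\pi(\ell')\mid v]\le\zeta$.*
- *(Yes) Some labelling always satisfies $\pi(\ell_v)=\ell_u$.*
- *(No) Every $g\ge0$ satisfies $\|\mathsf Gg\|^2\le\delta\,\mathbb E_v\big(\sum_\ell g(v,\ell)\big)^2$.*

*Proof.* Let $v$ be a random clause, labelled by its satisfying assignments. Choose $u$ in one of three ways:

- with probability $1-\zeta$, a copy of $v$, with $\pi$ the identity;
- with probability $\zeta/2$, a random variable of $v$, with $\pi$ the restriction;
- with probability $\zeta/2$, a fixed blank question with one label.

The first two properties hold for this game and for all its powers.

In the No case, let $g$ be simple. Assign each variable $y$ a bit maximising $\mathsf Gg(y,\cdot)$. Let $\mathcal B$ be the event that $\ell_v$ disagrees with this assignment on a random variable of $v$, so $\Pr[\mathcal B]\ge c_0/3$. On $\mathcal B$, the sum in (6.1) is at least $g(v)^2/2$. The blank question contributes the variance of $g(v)$. Hence (6.1) is at least $\zeta Z/2$, where

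$$Z=\operatorname{Var}g+\tfrac12\mathbb E[g^2\mathbf 1_{\mathcal B}].$$

Also $(\mathbb Eg)^2\Pr[\mathcal B]\le2\mathbb E[g^2\mathbf 1_{\mathcal B}]+2\operatorname{Var}g\le4Z$, so $\mathbb Eg^2\le13Z/c_0$. Therefore $\|\mathsf Gg\|^2\le(1-\zeta c_0/26)\,\mathbb Eg^2$. Apply Lemma 6.3 with constant weights and a large enough $k$. ∎

### 6.3 Tables with no large Fourier coefficient

Let $A=\mathbb F_2^4$ and $a^\star=(0,0,0,1)$. A vector is *$\eta$-noise* if its bits are independent and equal to $1$ with probability $\eta$. For a set $S$ of coordinates, write $x(S)=\sum_{\ell\in S}x(\ell)\in\mathbb F_2$.

**Lemma 6.5.** *For every $\eta\in(0,1/2)$, the formula can be reduced to a random map $\phi:A\to\Omega$, in which $0$ and only $0$ is sent to a fixed point $\bot$, with the following properties.*

- *(Yes) For some $h:\Omega\to\mathbb F_2$, with probability at least $1-\eta$ the map $h\circ\phi$ is linear and $h(\phi(a^\star))=1$.*
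- *(No) Every $h:\Omega\to\mathbb F_2$ with $h(\bot)=0$ satisfies $\Pr[h\circ\phi\ne0]\le600\Pr[h\circ\phi\text{ is not linear}]$.*

*Proof.* Use Lemma 6.4 with $\zeta=\eta/4$ and $\delta=\eta^2/4$. Sample $(v,u,\pi)$, uniform $x,x'\in\mathbb F_2^{\Sigma_v}$, uniform $y\in\mathbb F_2^{\Sigma_u}$, and $\eta$-noise $\xi\in\mathbb F_2^{\Sigma_v}$. For $a\ne0$, put

$$
\phi(a)=\begin{cases}
\big(v,\ a_1x+a_2x'+a_3(y\circ\pi+\xi)+a_4\mathbf 1\big)&\text{if }(a_1,a_2)\ne0,\\
\big(u,\ a_3y+a_4\mathbf 1\big)&\text{otherwise.}
\end{cases}
$$

In the Yes case, let $h(\bot)=0$, and let $h$ evaluate each vector at the label of its question. This works whenever $\xi(\ell_v)=0$.

In the No case, let $\rho=\Pr[h\circ\phi\text{ is not linear}]$. The linearity test gives sets $S_v$ with $\Pr[h(v,x)\ne x(S_v)]\le\rho$. When $h\circ\phi$ is linear, $h(u,y)=h(v,x)+h(v,x+y\circ\pi+\xi)$. So, except with probability $3\rho$,

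$$h(u,y)=y(\pi_*S_v)+\xi(S_v),$$

where $\pi_*S$ is the set of labels with an odd number of preimages in $S$.

Sample $(v',\pi',\xi')$ independently given $(u,y)$. The two resulting expressions for $h(u,y)$ differ with probability at most $6\rho$. Given the questions and projections, they differ with probability $1/2$ if $\pi_*S_v\ne\pi'_*S_{v'}$. Otherwise they differ with probability $\frac12\big(1-(1-2\eta)^{|S_v|+|S_{v'}|}\big)$, which is at least $1/4$ if either set is larger than $1/\eta$. Thus, except with probability $24\rho$, both sets have size at most $1/\eta$ and $\pi_*S_v=\pi'_*S_{v'}$.

Let $t=\Pr[S_v\ne\emptyset]$. If $S_v\neq\emptyset$ and the exceptional event does not occur, there are two possibilities.

- $\pi_*S_v=\emptyset$. Then the first element of $S_v$ collides with another one, which has total probability at most $t\zeta/\eta=t/4$.
- $\pi(S_v)$ meets $\pi'(S_{v'})$. With $g(v,\ell)=\mathbf 1[\ell\in S_v,\ |S_v|\le1/\eta]$, this has probability at most $\|\mathsf Gg\|^2\le\delta t/\eta^2=t/4$.

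Hence $t\le48\rho$, and $\Pr[h(v,x)=1]\le49\rho$. A non-zero linear map is non-zero at one of the twelve points with $(a_1,a_2)\ne0$, and each of these is sent to a point distributed as $(v,x)$. Therefore $\Pr[h\circ\phi\ne0]\le\rho+12\cdot49\rho\le600\rho$. ∎

Let $\Phi=(\phi_1,\dots,\phi_k)$ consist of independent copies of $\phi$, viewed as a map $A^k\to\Omega^k$. For $f:\Omega^k\to\mathbb R$, put $f_\Phi=f\circ\Phi$. Its Fourier coefficients are indexed by tuples $\chi$ of linear maps $\chi_c:A\to\mathbb F_2$. Let $|\chi|$ be the number of non-zero $\chi_c$.

**Lemma 6.6.** *There is an absolute constant $\theta<1$ such that, in the No case, for all $\eta,k,K$ and $f$,*

$$
\mathbb E_\Phi\max_{|\chi|\ge K}\widehat{f_\Phi}(\chi)^2\le\theta^{2K}\,\mathbb E_{\Phi,a}f_\Phi(a)^2,
$$

*where an empty maximum is $0$.*

*Proof.* Consider the game whose first question is $\phi$, labelled by linear maps $\chi:A\to\mathbb F_2$. Choose a uniform $b\in A\setminus\{0\}$. The second question is $\phi(b)$ together with a flag, which is *open* with probability $1/8$. If it is open, then $\pi(\chi)=\chi(b)$. Otherwise the second question has only one label.

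*One coordinate.* Let $g$ be simple, with labels $\chi_\phi$. Reading bits as reals, put

$$Y=g(\phi)\chi_\phi(b),\qquad \bar Y(p)=\mathbb E[Y\mid\phi(b)=p],\qquad Z=\mathbb E\big[g^2\mathbf 1[\chi_\phi\ne0]\big],$$

and set $\bar Y(\bot)=0$. We abbreviate $\bar Y(\phi(b))$ to $\bar Y$. By (6.1), $\mathbb Eg^2-\|\mathsf Gg\|^2\ge\frac18\|Y-\bar Y\|_2^2$.

For $t>0$, let $h_t(p)=\mathbf 1[\bar Y(p)^2>t]$ and $\chi_{\phi,t}=\chi_\phi\cdot\mathbf 1[g(\phi)^2>t]$. The map $\chi_{\phi,t}$ is linear, so Lemma 6.5 gives

$$
\Pr[\chi_{\phi,t}\ne0]\le601\Pr[h_t\circ\phi\ne\chi_{\phi,t}]
\le9015\Pr\big[\mathbf 1[\bar Y^2>t]\ne\mathbf 1[Y^2>t]\big].
$$

Integrating over $t$ and using $\|\bar Y\|_2\le\|Y\|_2\le\sqrt Z$, we get

$$Z\le9015\,\mathbb E|Y^2-\bar Y^2|\le18030\sqrt Z\,\|Y-\bar Y\|_2 .$$

So $\|\mathsf Gg\|^2\le\mathbb Eg^2-cZ$, where $c=1/(8\cdot18030^2)$. Lemma 6.3 therefore applies with weight $1$ on the zero label and weight $\theta=\sqrt{1-c}$ on the others.

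*All coordinates.* Play $k$ copies. Let $u$ be the second question, and $O$ its set of open coordinates. For $t\in\mathbb F_2^O$, put $a_c=t_cb_c$ if $c\in O$, and $a_c=b_c$ otherwise. If $t$ is uniform, then $a$ is uniform on $A^k$ and independent of $\Phi$.

Since $\phi_c(0)=\bot$, the value $f_\Phi(a)$ is a function $F_u(t)$ of $u$ and $t$ alone. Averaging first over $t$,

$$
|\widehat{f_\Phi}(\chi)|\le\mathbb E\big[\,|\widehat{F_u}(\pi(\chi))|\ \big|\ \Phi\big].
$$

Let $\chi_\Phi$ attain the maximum in the statement. Let $g$ be the simple function with value $|\widehat{f_\Phi}(\chi_\Phi)|$ on this label. By Cauchy–Schwarz, Parseval's identity and Lemma 6.3,

$$
\mathbb Eg^2\le\mathbb E_u\sum_\alpha\mathsf G^{\otimes k}g(u,\alpha)\,|\widehat{F_u}(\alpha)|
\le\theta^K(\mathbb Eg^2)^{1/2}\big(\mathbb Ef_\Phi(a)^2\big)^{1/2}.\qquad∎
$$

*Proof of Theorem 4.2(1).* Fix $\epsilon'>0$. In this order, choose $K$, $\Lambda$, $k$ and $\eta$ so that each of

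$$\theta^{2K},\qquad (8+\log_2K)/\Lambda,\qquad (1-2^{-\Lambda})^k,\qquad k\eta$$

is at most $\epsilon'$. This is possible because $\theta$ does not depend on $\eta$. The test $\mathcal P$ on $\Omega^k$ is as follows.

1. Sample $\Phi$ and a uniform $j\in[\Lambda]$. Put each $c\in[k]$ in a set $J$ independently with probability $2^{-j}$.
2. Sample $a^1,\dots,a^r\in A^k$ uniformly, subject to two conditions. They all agree outside $J$. On $J$, the sum $a^1+a^2+a^3+a^4$ equals $a^\star$ in the first coordinate of $J$ and $0$ in the others.
3. Output $(\Phi(a^1),\dots,\Phi(a^r))$.

Let $\mathcal P'$ be the same test without the second condition. It is a mixture of i.i.d. tuples, and has the same marginal.

In the Yes case, colour $p\in\Omega^k$ by $\sum_ch(p_c)$. Except with probability $2\epsilon'$, the set $J$ is non-empty and every $\phi_c$ satisfies the Yes condition of Lemma 6.5. The first four colours then sum to $1$, so the edge is split.

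For the No case, we first claim that every $S\subseteq[k]$ satisfies

$$
\Pr[1\le|S\cap J|<K]\le\epsilon'. \tag{6.2}
$$

Given $j$, the mean of $|S\cap J|$ is $\mu_j=|S|2^{-j}$. The conditional probabilities with $\mu_j\le1$ sum to at most $2$, by Markov's inequality. Those with $\mu_j\ge2K$ are at most $4/\mu_j$ each, by Chebyshev's inequality, and sum to at most $4$. At most $2+\log_2K$ values of $j$ remain, which proves (6.2).

Given $f:\Omega^k\to[0,1]$, let $F$ be the restriction of $f_\Phi$ to $A^J$, obtained by fixing the common values outside $J$. Let $\mathcal M(F)$ be the largest absolute value of a Fourier coefficient of $F$ with $\chi\neq0$, or $0$ if $J=\emptyset$. Subtracting $\mathbb Ef$ from $f$ does not change these coefficients. By Parseval's identity and (6.2),

$$
\mathbb E\sum_{1\le|\chi|<K}\widehat F(\chi)^2
=\mathbb E_\Phi\sum_{\chi}\widehat{(f-\mathbb Ef)_\Phi}(\chi)^2\,\Pr\big[1\le|J\cap\operatorname{supp}\chi|<K\big]
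\le\epsilon'\operatorname{Var}f .
$$

For $|\chi|\ge K$, condition on $J$ and on the points of $\Omega$ outside $J$, and apply Lemma 6.6 to the restriction of $f-\mathbb Ef$. Altogether, $\mathbb E\mathcal M(F)^2\le2\epsilon'\operatorname{Var}f$.

Now take $f_1,\dots,f_r:\Omega^k\to[0,1]$, with restrictions $F_i$. Given $\Phi$, $J$ and the common values, the expectations of $\prod_if_i(p_i)$ under the two tests differ by at most

$$
\sum_{\chi\ne0}\big|\widehat F_1(\chi)\widehat F_2(\chi)\widehat F_3(\chi)\widehat F_4(\chi)\big|\le\mathcal M(F_1)\mathcal M(F_2).
$$

By Cauchy–Schwarz, the tests are $2\epsilon'$-close. For small $\epsilon'$ and large $n$, Lemmas 6.1 and 6.2 give both lower bounds for $H(\mathcal P,n)$. ∎

### 6.4 Perfect completeness

Take the game of Lemma 6.4. For $\sigma:[r]\to[r]$, define a test $\mathcal P'_\sigma$ as follows. Sample $u$, and then $(v_1,\pi_1),\dots,(v_r,\pi_r)$ independently given $u$. Output the points $(v_{\sigma(i)},x_i)$, where the vectors $x_i\in\mathbb F_2^{\Sigma_{v_{\sigma(i)}}}$ are independent and uniform. Call $\sigma$ *good* if at least two of its fibres have size at least $2$.

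**Lemma 6.7.** *For every $\epsilon'>0$ there are $\zeta,\delta$ such that each good $\sigma$ has a test $\mathcal P_\sigma$ with the following properties. In the Yes case, one colouring makes every output of every $\mathcal P_\sigma$ non-monochromatic. In the No case, $\mathcal P_\sigma$ is $\epsilon'$-close to $\mathcal P'_\sigma$.*

*Proof.* We use Håstad's set-splitting test. Reorder the queries so that $\sigma(1)=\sigma(2)\ne\sigma(3)=\sigma(4)$, and write $(v,\pi)$ and $(v',\pi')$ for the two corresponding samples. Take a uniform $y\in\mathbb F_2^{\Sigma_u}$ and independent $\eta$-noise vectors $\xi,\xi'$, where $\eta<1/2$. With pointwise products, redefine

$$
x_2=x_1+y\circ\pi+\xi\cdot(\mathbf 1+y\circ\pi),\qquad
x_4=x_3+\mathbf 1+y\circ\pi'+\xi'\cdot(y\circ\pi').
$$

In the Yes case, colour $(v,x)$ by $x(\ell_v)$. The first two colours differ if $y(\ell_u)=1$, and the next two differ otherwise.

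In the No case, fix $f_1,\dots,f_r$ with values in $[0,1]$, and let $\mathcal V=\max_i\operatorname{Var}f_i$. Let $\hat f_{i,v}$ be the Fourier transform of $f_i(v,\cdot)$. Put $z_v=|\hat f_{1,v}\hat f_{2,v}|$ and $z'_v=|\hat f_{3,v}\hat f_{4,v}|$. Then

$$\sum_\alpha z_v(\alpha)\le1,\qquad \mathbb E_v\sum_{\alpha\ne\emptyset}z_v(\alpha)\le\mathcal V,$$

and the same holds for $z'$. Given the questions, the queries after the fourth contribute the same factor in $[0,1]$ to both tests. The two expectations thus differ by at most

$$
\mathbb E\sum_{(\alpha,\alpha')\ne(\emptyset,\emptyset)}z_v(\alpha)\,z'_{v'}(\alpha')\prod_{a\in\Sigma_u}
\frac{\big|(-1)^{s_a}(1-2\eta)^{t_a}+(1-2\eta)^{s_a}(-1)^{t_a}\big|}{2}, \tag{6.3}
$$

where $s_a=|\alpha\cap\pi^{-1}(a)|$ and $t_a=|\alpha'\cap\pi'^{-1}(a)|$. A factor in the product is at most $1-\eta$ if $s_a+t_a\ge1$, and equals $\eta$ if $s_a+t_a=1$.

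Choose $K$ with $(1-\eta)^K\le\eta$, and divide the terms of (6.3) into three groups.

1. The map $\pi$ is not injective on the first $\min(K,|\alpha|)$ elements of $\alpha$, or the same fails for $\pi'$ and $\alpha'$. By the first property in Lemma 6.4, these terms contribute at most $2K^2\zeta\mathcal V$.
2. Among the other terms, $\max(|\alpha|,|\alpha'|)\ge K$ or $\pi(\alpha)\ne\pi'(\alpha')$. The product is then at most $\eta$, so these terms contribute at most $2\eta\mathcal V$.
3. Both sets have size below $K$, and $\pi(\alpha)=\pi'(\alpha')\ne\emptyset$. Let $g(v,\ell)=\sum_{\alpha\ni\ell,\,|\alpha|<K}z_v(\alpha)$, and define $g'$ from $z'$ in the same way. These terms contribute at most $\|\mathsf Gg\|\,\|\mathsf Gg'\|\le\delta K^2\mathcal V$.

Choosing $\eta$ small, and then $\zeta$ and $\delta$ small, makes the total at most $\epsilon'\mathcal V$. ∎

*Proof of Theorem 4.2(2).* Take $\sigma=(1,1,2,2,3,4,\dots,r-2)$. Given $u$, the tuple $X'$ obtained from $\mathcal P'_\sigma$ is paired. Apply Lemmas 6.1, 6.2 and 6.7 to $H(\mathcal P_\sigma,n)$. ∎

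*Proof of Theorem 4.2(3).* Let $k=\lceil r/2\rceil$, and let $\sigma:[r]\to[k]$ be uniform. Given $v_1,\dots,v_k$, the queries of $\mathcal P'_\sigma$, averaged over $\sigma$, are i.i.d. Hence $\mathbb E\Delta(X')^2\ge r\tau_rM$, in the notation of Lemma 6.1.

If $\sigma$ is not good, some fibre has size at least $r-k+1$. This has probability at most $2^rk^{-(r-k)}\le\kappa_r/2$. By (2.1), every fixed $\sigma$ gives $\mathbb E\Delta(X')^2\le2rM$. Therefore

$$\mathbb E\big[\Delta(X')^2\mid\sigma\text{ is good}\big]\ge r(\tau_r-\kappa_r)M .$$

Let $\mathcal P$ be the average of $\mathcal P_\sigma$ over the good $\sigma$. All these tests have the same marginal, so averaging preserves closeness. Lemmas 6.1 and 6.7 complete the proof. ∎

## 7 Concluding remarks

The best worst-case guarantees are $\tau_r$ for the eigenvalue and $2^{2-r}/r$ for the bipartiteness ratio. For $r\ge4$, the promise of an almost perfect 2-colouring does not improve either of them in polynomial time, unless $\mathsf P=\mathsf{NP}$.

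Three questions remain open. On exactly 2-colourable hypergraphs we determine the eigenvalue threshold only up to $\kappa_r$, and we expect it to equal $\tau_r$ for every $r\ge4$. For $r=3$ the promise does help, and we do not determine by how much. Finally, our eigen-pairs, like those of [MS21], are approximate, and we do not know whether an exact one with $\lambda\le\tau$ can be found in polynomial time.
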